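\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact onset of spontaneous phase oscillation induced by inertia and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of spontaneous phase oscillation in globally coupled oscillators with inertia and time delay, without assuming a small amplitude. For identical oscillators moving in phase, the linear threshold is proved to be the exact global one at every inertia and delay. Up to the threshold every motion relaxes to uniform rotation, and beyond it a periodic oscillation always exists. For arbitrary intrinsic frequencies, any oscillation below the threshold is bounded by the frequency variance and the loss of coherence. Just above the threshold the oscillation is stable, and it survives weak disorder for all time, uniformly in the system size and in the presence of drifting oscillators. We also obtain the phase boundary of nonidentical locked oscillators to all orders in the inverse coupling strength, with the critical inertia in closed form.
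\end{abstract}

\maketitle

Coupled phase oscillators provide a basic description of collective synchronization~\cite{Kuramoto}, in which inertia is known to produce hysteresis and time delay to produce multistability~\cite{separate}. Hong, Jeon, and Choi~\cite{HJC} found that the two together make the synchronized population oscillate without any driving. They located the transition by expanding a single-harmonic ansatz to second order in its amplitude, in the strong-coupling limit. Later studies have given linear stability criteria for delayed networks~\cite{linear}, local Hopf analyses of identical phase-locked loops~\cite{PLL}, and the bifurcations of the incoherent state~\cite{Metivier}. For an equation describing in-phase motion without damping, periodic solutions have been constructed from elliptic functions~\cite{Nakata}. For the damped system, however, these analyses are local. They do not tell whether a large oscillation can precede the linear instability, or whether oscillation exists far beyond it. Nor, to our knowledge, has the oscillation been proved to survive in a large population containing drifting oscillators.

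The purpose of this paper is to answer these questions and to remove the strong-coupling approximation from the phase boundary. We first state the results and then derive them. The global statements rest on a frequency-domain inequality of Popov type~\cite{Popov}. Such inequalities usually give only sufficient conditions, but here one is found to hold all the way up to the linear threshold.

We consider $N$ oscillators whose phases, taken as real numbers, obey
\begin{equation}\label{model}
\mu\ddot\phi_i(t)+\dot\phi_i(t)+\frac KN\sum_{j=1}^N\sin[\phi_i(t)-\phi_j(t-\tau)]=\omega_i ,
\end{equation}
with positive inertia $\mu$, delay $\tau$, and coupling strength $K$. The initial histories on $[-\tau,0]$ are continuously differentiable. Brackets denote the average over the oscillators, and the intrinsic frequencies have mean $\bar\omega$ and variance $\sigma^2$. We introduce the order parameter $z=\av{e^{i\phi_i}}$ with modulus $\Delta$, the mean phase $\Phi=\av{\phi_i}$, its velocity $v=\dot\Phi$, and the increment $X(t)=\int_{t-\tau}^t v\,dt'$. Averaging Eq.~(\ref{model}) gives the exact relation
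\begin{equation}\label{mean}
\mu\dot v+v=\bar\omega-K(\sin X+R),\qquad R\equiv{\rm Im}[z(t)z^*(t-\tau)]-\sin X .
\end{equation}
A motion is called coherent if all the frequencies are equal and all the phases coincide, so that $R=0$. Finally, we define $\Omega$ and $K_c$ by
\begin{equation}\label{Kc}
\tan\frac{\Omega\tau}{2}=-\mu\Omega\quad(\pi<\Omega\tau<2\pi),\qquad K_c=\frac{1+\mu^2\Omega^2}{2\mu}.
\end{equation}
In this notation the approximate boundary of Ref.~\cite{HJC} is $K(1-\sigma^2/K^2)=K_c$. Our results are the following.

(i) If $K\le K_c$, then $v$ tends to a constant in every coherent motion, whatever the initial history and $\bar\omega$. The same holds for every motion of identical oscillators in which $1-\Delta^2$ is integrable over time. Conversely, for $\bar\omega=0$ and every $K>K_c$, there is a coherent motion in which $\Phi$ is nonconstant and has a period $T$ with $\tau<T<2\tau$. Thus for $\bar\omega=0$, \emph{sustained coherent oscillation, of any amplitude and form, exists if and only if $K>K_c$.}

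(ii) For any $N$, $K$, intrinsic frequencies, and initial history, we have as $L\to\infty$
\begin{equation}\label{bound}
\int_0^L\Big(\frac{K_c^2}{K^2}-\cos^2X\Big)\dot X^2\,dt\le C_0\int_0^L\big[(1+K^2\tau^2)(1-\Delta^2)+\sigma^2\tau^2\big]dt+O(1),
\end{equation}
where $C_0$ depends only on $\mu$ and $\tau$. For $K<K_c$ the mean square of the oscillation is therefore at most of the order of $\sigma^2$ plus the time average of $1-\Delta^2$.

(iii) Let $\bar\omega=0$ and $\epsilon=K/K_c-1$. For every $\mu$ and $\tau$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, there is an orbitally exponentially stable coherent cycle $\Phi_0(t)=A\sin\nu t+O(\epsilon^{3/2})$ with
\begin{equation}\label{amp}
A^2=\frac{2\epsilon}{\sin^2(\Omega\tau/2)}+O(\epsilon^2),\qquad \nu=\Omega+O(\epsilon^2).
\end{equation}
This oscillation survives disorder. For arbitrary frequencies put
\[
d_i=|\omega_i|+\max_{-\tau\le t\le0}\big(|\phi_i-\Phi_0|+|\dot\phi_i-\dot\Phi_0|\big),\qquad \eta^2=\av{d_i^2}.
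\]
There are constants $\eta_0$ and $C$, depending only on $\mu,\tau,K$, such that $\eta\le\eta_0$ implies
\begin{equation}\label{robust}
1-\Delta^2(t)\le C\eta^2,\qquad \big|z(t)z^*(t-\tau)-e^{iX_0(t+t_1)}\big|\le C\eta .
\end{equation}
Here $X_0$ is the increment of $\Phi_0$. The first bound holds for all $t\ge0$, and the second on every time interval of one period, with a shift $t_1$ depending on the interval. Since only a second moment is restricted, Gaussian frequencies are included for every $N$, as well as for $N=\infty$.

(iv) Let $\bar\omega=0$ and $\delta\equiv\max_i|\omega_i|/K\le\delta_0$, where $\delta_0>0$ is an absolute constant. Consider the stationary state $\phi_i=\theta_i$, with $\sin\theta_i=\omega_i/(K\Delta)$, $|\theta_i|<\pi/2$, and $\Delta$ the largest solution of $\Delta=\av{\cos\theta_i}$. Apart from the uniform shift of the phases, it is linearly stable for all delays if and only if $\mu\le\mu_c$, where
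\begin{equation}\label{muc}
\mu_c=\frac1{K\Delta}\left[\av{\sec\theta_i}+\frac{\av{\tan\theta_i}^2}{\Delta-\av{\sin\theta_i\tan\theta_i}}\right]-\frac1{2K\Delta^2}.
\end{equation}
For $\mu>\mu_c$ it is stable for $\tau<\tau_c$ and loses stability at $\tau_c$ to an oscillation of frequency $y$. The boundary is the curve
\begin{equation}\label{curve}
\mu=\frac{x}{y^2},\qquad \tau_c=\frac{2\pi-\beta}{y}\qquad(0<\beta<\pi),
\end{equation}
where $x-iy$ is the eigenvalue of $D-e^{i\beta}J$ nearest to $K(1-e^{i\beta})$, with $D={\rm diag}(K\Delta\cos\theta_i)$ and $J_{ij}=(K/N)\cos(\theta_i-\theta_j)$. For given $\mu K>1/2$ the bifurcation is supercritical once $\delta$ is small enough, independently of $N$.

To derive these results, we first recall the linear problem. For $R=\bar\omega=0$, the characteristic function of Eq.~(\ref{mean}) at $v=0$ is
\begin{equation}\label{char}
P(\lambda)=\mu\lambda+1+K\,\frac{1-e^{-\lambda\tau}}{\lambda},\qquad P(0)=1+K\tau .
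\end{equation}
A root $i\nu$ with $\nu>0$ requires $K(1-\cos\nu\tau)=\mu\nu^2$ and $K\sin\nu\tau=-\nu$, and hence $\tan(\nu\tau/2)=-\mu\nu$. This has one solution $\nu_n$ in each range $(2n-1)\pi<\nu\tau<2n\pi$, with $K=K_n\equiv(1+\mu^2\nu_n^2)/(2\mu)$. The $K_n$ increase with $n$, and $\nu_1=\Omega$, $K_1=K_c$. Implicit differentiation gives ${\rm Re}\,(d\lambda/dK)^{-1}=(1+K_n\tau)/2$, so these roots are simple and cross to the right. At $K=0$ the only root is $-1/\mu$. It follows that at $K=K_c$ all roots other than $\pm i\Omega$ lie in the left half plane.

We now establish the key inequality. Let $k(t)=\mu^{-1}e^{-t/\mu}$ for $t>0$ and $k(t)=0$ otherwise. The kernel $\Gamma(t)=k(t)-k(t-\tau)$ has $\int|\Gamma|\,dt\le2$ and Fourier transform $G(\nu)=(1-e^{-i\nu\tau})/(1+i\mu\nu)$. We claim that for some $\vartheta>0$, depending only on $\mu$ and $\tau$,
\begin{equation}\label{popov}
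\nu^2-K_c^2|G(\nu)|^2+\vartheta\,{\rm Re}\,G(\nu)\ge0\qquad\text{for all real }\nu .
\end{equation}
By symmetry it suffices to take $\xi\equiv\nu\tau/2>0$, and the case $\sin\xi=0$ is trivial. Dividing by $\sin^2\xi/(1+\mu^2\nu^2)$, we write the claim as
\begin{equation}\label{tangent}
W\ge4K_c^2-2\vartheta(1+q),\qquad q\equiv\mu\nu\cot\xi,\qquad W\equiv\Big(\nu^2+\frac{q^2}{\mu^2}\Big)(1+\mu^2\nu^2).
\end{equation}
As $\xi$ runs over $(0,\pi)$, $q$ decreases from $m\equiv2\mu/\tau$ to $-\infty$, so $W$ is a function of $q$. At $\nu=\Omega$ we have $q=-1$ and $W=4K_c^2$. Differentiating $q=m\xi\cot\xi$ and $W=4(\xi^2+m^2\xi^4)/(\tau^2\sin^2\xi)$ with respect to $\xi$ yields
\begin{equation}\label{slope}
-\frac{dW}{dq}=\frac4{\mu\tau}\,\frac{\xi^3}{\xi-\sin\xi\cos\xi}\left[\frac{1-\xi\cot\xi}{\xi^2}+m^2(2-\xi\cot\xi)\right].
\end{equation}
The square bracket is positive and increasing in $\xi$, because $1-\xi\cot\xi=\sum_{n\ge1}2\xi^2/(n^2\pi^2-\xi^2)$. The fraction before it is also positive and increasing. Indeed, its derivative has the sign of $2\xi-3\sin2\xi/(2+\cos2\xi)$, a function which vanishes at zero and has derivative $2(1-\cos2\xi)^2/(2+\cos2\xi)^2$.

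Accordingly $W$ is a decreasing convex function of $q$. We choose $2\vartheta$ to be the value of Eq.~(\ref{slope}) at $\nu=\Omega$. For $\xi<\pi$, Eq.~(\ref{tangent}) then states that a convex curve lies above its tangent. If $\xi>\pi$ and $q<m$, the same $q$ occurs in the range $\xi<\pi$, where $\nu$ and hence $W$ are smaller. If $q\ge m$, then $W\ge m^2/\mu^2$, which is the limit of $W$ as $\xi\to0$, while the right-hand side of Eq.~(\ref{tangent}) is at most its value at $q=m$. This proves Eq.~(\ref{popov}).

We next apply this inequality to an arbitrary solution, with $S\equiv\sin X$. In convolutions all signals are set to zero for $t<0$. Equation~(\ref{mean}) shows that $v$ and $\dot v$ are bounded, and that
\begin{equation}\label{Xdot}
\dot X=-K\,\Gamma*(S+R)+O(e^{-t/\mu}).
\end{equation}
Since $|S+R|\le1$, we have $|\dot X|\le2K+O(e^{-t/\mu})$. Multiply $S$ by a cutoff which changes between $0$ and $1$ over unit intervals at the two ends of $[0,L]$, and apply Plancherel's theorem to Eq.~(\ref{popov}). As $S$ and $\dot S$ are bounded and $\Gamma$ decays exponentially, the cutoff contributes only $O(1)$, and
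\[
\int_0^L\big[\dot S^2-K_c^2(\Gamma*S)^2+\vartheta\,S\,(\Gamma*S)\big]dt\ge-O(1).
\]
Up to exponentially decaying terms, Eq.~(\ref{Xdot}) gives
\[
(\Gamma*S)^2\ge\frac{\dot X^2}{K^2}-4|\Gamma*R|,\qquad S\,(\Gamma*S)\le-\frac{\dot X\sin X}{K}+|\Gamma*R| .
\]
The integral of $\dot X\sin X$ is bounded, and $\dot S^2=\dot X^2\cos^2X$. We thus obtain
\begin{equation}\label{boundR}
\int_0^L\Big(\frac{K_c^2}{K^2}-\cos^2X\Big)\dot X^2dt\le C_0\int_0^L|R|\,dt+O(1),\qquad C_0=8K_c^2+2\vartheta .
\end{equation}

To estimate $R$, note that $\rho^2\equiv1-\Delta^2$ is the variance of $e^{i\phi_i}$, and that the individual increments $X_i=\phi_i(t)-\phi_i(t-\tau)$ have mean $X$. The Cauchy--Schwarz inequality bounds $|z(t)z^*(t-\tau)-\av{e^{iX_i}}|$ by $\rho(t)\rho(t-\tau)$. Expanding $\sin X_i$ about $X$ then gives
\[
|R|\le\rho(t)\rho(t-\tau)+\tfrac12{\rm Var}(X_i).
\]
Integration of Eq.~(\ref{model}) yields $X_i=\omega_i\tau+h*f_i+O(e^{-t/\mu})$. Here $h(t)=\int_{t-\tau}^tk\,dt'$ is nonnegative with integral $\tau$, and the force $f_i=-K\,{\rm Im}[e^{i\phi_i}z^*(t-\tau)]$ has standard deviation at most $K\rho$. By the inequalities of Minkowski and Jensen,
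\[
\tfrac12{\rm Var}(X_i)\le\sigma^2\tau^2+K^2\tau\,h*\rho^2+O(e^{-t/\mu}).
\]
Substitution into Eq.~(\ref{boundR}) proves (ii). No distinction between locked and drifting oscillators has been needed. For $K<K_c$ the acceleration is controlled as well: by Eq.~(\ref{mean}), the long-time root mean square of $\dot v$ is at most $K$ times that of $\dot X$ plus $2K/\mu$ times that of $R$, and $R^2\le2|R|$.

Suppose now that $K\le K_c$, $\sigma=0$, and $\rho^2$ is integrable. Then $R$ is integrable, and Eq.~(\ref{boundR}) gives $\int_0^\infty\dot X^2\sin^2X\,dt<\infty$. If $\dot X$ did not tend to zero, its uniform continuity would provide infinitely many disjoint time intervals, of a fixed length, on which $|\dot X|$ exceeds a fixed positive number. On each of them $X$ sweeps a range of at least a fixed width. Each therefore contributes at least a fixed amount to the integral, which is impossible. Hence $\dot X\to0$.

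Since $X=\bar\omega\tau-Kh*(S+R)+O(e^{-t/\mu})$, it follows that $X-\bar\omega\tau+K\tau\sin X\to0$. This function of $X$ has finitely many zeros, so $X$ converges, and so does $v$ by Eq.~(\ref{mean}). This is the first half of (i).

We turn to coherent motion with $\bar\omega=0$ above the threshold. By the Hopf theorem~\cite{Hopf}, the small periodic solutions near each $K_n$ form a single branch. The nonlinearity has no quadratic term, and no multiple of $i\nu_n$ other than $\pm i\nu_n$ is a root. On the branch we thus have $X=B\cos\nu t+O(B^3)$, with $B$ the amplitude of the first harmonic. The first harmonic of $\sin X$ is then $B[1-B^2/8+O(B^4)]$. The first harmonic of Eq.~(\ref{mean}) is therefore $P(i\nu)=0$, with $K$ replaced by $K(1-B^2/8)+O(B^4)$. As the root crosses transversally, we find
\begin{equation}\label{branch}
K=K_n\big[1+B^2/8+O(B^4)\big],\qquad \nu=\nu_n+O(B^4).
\end{equation}
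Every branch thus opens toward larger $K$, and the first one is orbitally exponentially stable near onset. By uniqueness the cycle is mapped onto itself by $v\to-v$, so $v$ has zero mean and $\Phi$ is periodic. With $B=2A\sin(\nu\tau/2)$ we arrive at Eq.~(\ref{amp}). The value $B^2=8\epsilon$ makes Eq.~(\ref{bound}) an equality at leading order, showing that this bound is sharp.

To continue the branch to all couplings we use the global Hopf theorem of Wu, stated in Ref.~\cite{Wu}, together with the classical device of excluding special periods~\cite{Chow}. Uniform rotations would enter as additional equilibria, and we remove them by considering instead
\begin{equation}\label{aux}
\mu\dot v+v=-K\big[\tfrac12S(t)-\tfrac14S(t-T/2)-\tfrac14S(t+T/2)\big].
\end{equation}
Its only equilibrium is $v=0$, which is nondegenerate. For a $T$-periodic solution the right-hand side changes sign under a shift by $T/2$. The same is then true of $v$, $X$, and $S$. Every $T$-periodic solution of Eq.~(\ref{aux}) hence solves Eq.~(\ref{mean}) and has a periodic $\Phi$.

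At $\lambda=u+2\pi il/T$, the characteristic function of Eq.~(\ref{aux}) is Eq.~(\ref{char}) with $K$ multiplied by $\cosh^2(uT/4)$ for odd $l$, and by $-\sinh^2(uT/4)$ for even $l$. These factors equal $1+O(u^2)$ and $O(u^2)$, respectively. The centers are thus the isolated points $K=K_n$, $T=2\pi l/\nu_n$ with odd $l$, and each has the nonzero crossing number of Eq.~(\ref{char}).

There is no nonconstant solution with $T=\tau$, because then $X=0$ and so $v=0$. For $T=2\tau$ we have $\dot X=2v$. Multiplying Eq.~(\ref{mean}) by $v$ and integrating over a period gives
\[
\int v^2dt=-\frac K2\int\dot X\sin X\,dt=0,
\]
so that again $v=0$. Nor is there a center with either period, since $\nu_n\tau/\pi$ is not an integer. The connected set of solutions issuing from $K=K_c$, $T=2\pi/\Omega$ is therefore confined to $\tau<T<2\tau$. In this range its starting point is the only center with $l=1$, so the crossing numbers cannot cancel and the set is unbounded.

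By the first half of (i) the set lies in $K\ge K_c$, and on it $|v|\le K$. It must consequently reach every $K>K_c$. Its points at a given $K>K_c$ cannot all be centers, since by connectedness one of these would be approached from smaller $K$, contrary to Eq.~(\ref{branch}). This completes the proof of (i).

We now restore the disorder and prove Eq.~(\ref{robust}). Introduce a test oscillator $\psi$ of zero intrinsic frequency, which feels the mean field without contributing to it:
\begin{equation}\label{test}
\mu\ddot\psi+\dot\psi=-K\,{\rm Im}\,b,\qquad b(t)\equiv e^{i\psi(t)}z^*(t-\tau),
\end{equation}
with $\psi=\Phi_0$ on $[-\tau,0]$. The deviations $u_i=\phi_i-\psi$ satisfy
\[
\mu\ddot u_i+\dot u_i+Ku_i=\omega_i+r_i,\qquad |r_i|\le K\big(|b-1|\,|u_i|+u_i^2/2\big).
\]
The left-hand side describes a damped linear oscillator. There is thus a constant $M\ge1$, uniform for $K_c\le K\le2K_c$, such that $\sup|u_i|\le M(d_i+\sup|r_i|)$ on any interval starting at $t=0$.

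Consider such an interval on which $|b-1|\le1/(4MK)$. As long as $|u_i|\le1/(2MK)$, we have $|r_i|\le|u_i|/(2M)$ and hence $|u_i|\le2Md_i$. By continuity the last bound holds throughout the interval if $d_i<1/(4M^2K)$. The remaining oscillators may drift, but for them $|e^{iu_i}-1|\le2\le8M^2Kd_i$. In either case $|e^{iu_i}-1|\le C_1d_i$ with $C_1=\max(2M,8M^2K)$, and averaging gives
\begin{equation}\label{close}
|z-e^{i\psi}|\le C_1\eta,\qquad 1-\Delta^2\le C_1^2\eta^2 .
\end{equation}

Equation~(\ref{test}) is therefore the coherent equation with an additional force of size at most $KC_1\eta$. Choose a time after which unforced solutions near the cycle have halved their distance from it. By Gronwall's inequality the force adds only $O(\eta)$ to the distance over each such time. The history of $\dot\psi$ thus stays within $O(\eta)$ of the cycle, and $|b-1|\le\max|X_0|+O(\eta)$.

We fix $\epsilon_0\le1$ so that $\max|X_0|\le1/(8MK)$, and then $\eta_0$ so that the $O(\eta)$ term is smaller than $1/(8MK)$. The assumed bound on $|b-1|$ is then never attained, so these estimates hold for all time. Equation~(\ref{close}) and the closeness of $\dot\psi$ to the cycle give Eq.~(\ref{robust}). The argument is unchanged when the brackets denote an integral over a continuum of oscillators. This completes (iii).

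It may be noted that Ref.~\cite{HJC} obtained $\Delta^2=K_c/K$ in the oscillatory state. By Eq.~(\ref{robust}) this relation cannot hold as $\sigma\to0$ at fixed $\epsilon$. In that limit the amplitude is set by the cubic term of the sine, which lies beyond a second-order expansion.

It remains to derive (iv). Write $c_i=\cos\theta_i$ and $s_i=\sin\theta_i$, so that $\av{s_i}=0$, $\theta_i=O(\delta)$, and $\Delta=1-O(\delta^2)$. Small perturbations obey
\[
\mu\ddot u+\dot u+Du-Ju(t-\tau)=0 .
\]
The matrix $J_{ij}=(K/N)(c_ic_j+s_is_j)$ is positive semidefinite, and $D-J$ is a graph Laplacian with positive weights. The state is therefore stable at $\tau=0$, apart from the root $\lambda=0$ due to the uniform shift.

As usual for delay equations~\cite{sweep}, we look for imaginary roots with $w=e^{-\lambda\tau}$ as a parameter. The number $\lambda=iy$, $y>0$, is a root exactly when $\mu y^2-iy$ is an eigenvalue of $D-wJ$. The scalar product with the eigenvector shows that ${\rm Im}\,w>0$, so $w=e^{i\beta}$ with $0<\beta<\pi$. The marginal points are thus
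\begin{equation}\label{marginal}
\mu=x/y^2,\qquad \tau=(2\pi n-\beta)/y\qquad(n\ge1),
\end{equation}
where $x-iy$ runs over the eigenvalues of $D-e^{i\beta}J$ with $y>0$.

Let $\Pi$ be the matrix with all entries $1/N$. For $1/2\le|w|\le2$ we have $D-wJ=K(1-w\Pi)+O(K\delta^2)$, in both the Euclidean and the maximum norm, uniformly in $N$. Perturbation theory~\cite{Kato} gives one simple eigenvalue $\zeta(w)=K(1-w)+O(K\delta^2)$, which is analytic in $w$ and real for real $w$. All the others are $K+O(K\delta^2)$. Since $\zeta(1)=0$, the maximum principle gives $\zeta=K(1-w)[1+r(w)]$ with $r=O(\delta^2)$.

The Laurent coefficients of $r$ are real and $O(2^{-|n|}\delta^2)$. Hence $r(e^{i\beta})=r_1+ir_2\sin\beta$, where $r_1$ and $r_2$ are real functions of $\cos\beta$ which are $O(\delta^2)$ together with their derivatives. For $\zeta=x-iy$ this leads to
\begin{equation}\label{mono}
\mu(\beta)\equiv\frac x{y^2}=\frac{1+r_1+(1+\cos\beta)r_2}{K(1+\cos\beta)\,[1+r_1-(1-\cos\beta)r_2]^2}.
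\end{equation}
For small $\delta_0$ this function has a positive derivative on $(0,\pi)$ and increases from a value $\mu_c$ to infinity. Each $\mu>\mu_c$ thus selects one $\beta$, and $\mu\le\mu_c$ selects none. Differentiating $\mu\lambda^2+\lambda+\zeta(e^{-\lambda\tau})=0$, we find
\[
{\rm Re}\Big(\frac{d\lambda}{d\tau}\Big)^{-1}=\frac{y\,\mu'(\beta)}{|d\zeta/d\beta|^2}>0,
\]
so the corresponding roots are simple and cross to the right.

The other eigenvalues have $x=K[1+O(\delta^2)]$ and $y=O(K\delta^2)$. By Eq.~(\ref{marginal}) they matter only if $\mu K$ is at least of order $\delta^{-4}$, and then only at delays exceeding $\pi/y=\pi\sqrt{\mu/K}\,[1+O(\delta^2)]$. For such inertia Eq.~(\ref{mono}) gives $\beta=\pi-O(\delta^2)$, so that $\tau_c=\pi\sqrt{\mu/(2K)}\,[1+O(\delta^2)]$, which is smaller. The first crossing is therefore always the one in Eq.~(\ref{curve}).

To evaluate $\mu_c$ we treat $(1-w)J$ as a perturbation of $D-J$. To second order,
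\[
\zeta=K\Delta^2(1-w)-\chi(1-w)^2+\cdots,\qquad \chi=\av{a_ip_i},
\]
where $a_i=K\Delta(c_i-\Delta)$ and $(D-J)p=a$. Direct substitution verifies the solution
\[
p_i=-\frac{\Delta}{c_i}\left[1+\frac{s_i\av{\tan\theta_j}}{\Delta-\av{s_j\tan\theta_j}}\right].
\]
For $\beta\to0$ we have $x\sim(K\Delta^2/2+\chi)\beta^2$ and $y\sim K\Delta^2\beta$. Hence $\mu_c=(K\Delta^2/2+\chi)/(K\Delta^2)^2$, which is Eq.~(\ref{muc}). The same expansion shows that the root $\lambda=0$ remains simple at every delay, since the derivative of $\mu\lambda^2+\lambda+\zeta(e^{-\lambda\tau})$ there is $1+K\Delta^2\tau$. No root can therefore enter through the origin.

Finally, in terms of $\phi_i-\Phi$, $\dot\phi_i-v$, and $v$, the stationary state is an isolated equilibrium. Its first Lyapunov coefficient is formed from the critical eigenvectors, the second and third derivatives of the equations, and the inverse characteristic matrices at $0$ and $2iy$~\cite{Hopf}. At fixed $\mu K>1/2$ these differ by $O(\delta)$ from their values at $\delta=0$, in the maximum norm and its dual, uniformly in $N$. At $\delta=0$ the critical mode is coherent and the coefficient is negative by Eq.~(\ref{branch}). It thus stays negative for small $\delta$, which completes (iv).

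When the set of frequencies is symmetric about zero, the critical eigenvector is even, and the boundary is determined by the single complex equation
\begin{equation}
K\left\langle\frac{\cos^2\theta_i}{K\Delta\cos\theta_i-\mu y^2+iy}\right\rangle=e^{iy\tau}.
\end{equation}
With or without this symmetry, expansion of Eq.~(\ref{muc}) gives
\begin{equation}
2K\mu_c=1+\frac{\sigma^2}{K^2}+\frac{5\sigma^4+3\av{\omega_i^4}}{4K^4}+O(\delta^6).
\end{equation}
The estimate $2K\mu_c=(1-\sigma^2/K^2)^{-1}$ of Ref.~\cite{HJC} is thus correct through order $K^{-2}$. At the next order it is too small by $(\sigma^4+3\av{\omega_i^4})/(4K^4)$.

In summary, the threshold for spontaneous oscillation has been shown to be global for coherent motion: no sustained oscillation exists up to $K_c$, and a periodic one exists at every larger coupling. With disorder, the oscillation below the threshold obeys a bound independent of the system size, while just above it a stable oscillation persists even when some oscillators drift. For locked oscillators the boundary and the critical inertia have been found exactly. Stability of the oscillation has been proved only near the boundary, and the constants $\epsilon_0$, $\eta_0$, and $\delta_0$ have not been evaluated. The stability of the branch far from onset, and the coexistence of states observed in Ref.~\cite{HJC}, remain for further study.

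\begin{thebibliography}{99}

\bibitem{Kuramoto}
Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).

\bibitem{separate}
H.-A. Tanaka, A. J. Lichtenberg, and S. Oishi, Phys. Rev. Lett. \textbf{78}, 2104 (1997); M. K. S. Yeung and S. H. Strogatz, \emph{ibid.} \textbf{82}, 648 (1999).

\bibitem{HJC}
H. Hong, G. S. Jeon, and M. Y. Choi, Phys. Rev. E \textbf{65}, 026208 (2002); arXiv:cond-mat/0111425. Equation~(\ref{Kc}) is their onset condition for $\sigma=0$.

\bibitem{linear}
F. Dai, S. Zhou, T. Peron, W. Lin, and P. Ji, Phys. Rev. E \textbf{98}, 052218 (2018); R. B\"orner \emph{et al.}, Phys. Rev. Research \textbf{2}, 023409 (2020); D. Prousalis and L. Wetzel, arXiv:2107.06136; A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076.

\bibitem{PLL}
D. P. Ferruzzo Correa, C. Wulff, and J. R. C. Piqueira, arXiv:1310.7014; D. P. Ferruzzo Correa, \'A. M. Bueno, and J. R. C. Piqueira, arXiv:1503.08241.

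\bibitem{Metivier}
D. M\'etivier, L. Wetzel, and S. Gupta, arXiv:1906.02643.

\bibitem{Nakata}
Y. Nakata, arXiv:2207.13615. The equation with sine nonlinearity treated there corresponds to $\mu\to\infty$ at fixed $K/\mu$.

\bibitem{Popov}
Combining Popov's method with a slope restriction is an established technique for phase systems, including those with delay. See G. A. Leonov, D. V. Ponomarenko, and V. B. Smirnova, \emph{Frequency-Domain Methods for Nonlinear Analysis} (World Scientific, Singapore, 1996), and arXiv:1411.4261. What is added here is the validity of Eq.~(\ref{popov}) at $K_c$ for all $\mu$ and $\tau$, and its use for the disordered population.

\bibitem{Hopf}
O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel, and H.-O. Walther, \emph{Delay Equations} (Springer, New York, 1995), Chap.~X. If the only imaginary characteristic roots of a smooth retarded equation are a simple pair crossing transversally, then the small periodic solutions form a single branch. Suppose also that the other roots lie in the left half plane, and that the branch opens at second order in the amplitude toward the unstable side (negative first Lyapunov coefficient). Then its cycles are orbitally exponentially stable near onset.

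\bibitem{Wu}
J. Wu, Trans. Amer. Math. Soc. \textbf{350}, 4799 (1998), Theorem 3.3. Consider $\dot v(t)=F(v(t+\cdot),K,T)$, where $F$ may depend on the period $T$ and on advanced arguments. Assume that $F$ is completely continuous, differentiable in its first argument with a continuous characteristic function, and twice continuously differentiable on constants, and that all equilibria are nondegenerate. An equilibrium is a center of order $l$ if $2\pi il/T$ is a characteristic root. Its crossing number is the jump, as $K$ passes the center, in the degree of the characteristic function at $u+2\pi il/T$, regarded as a map of $(u,T)$ on a small half-neighborhood $u>0$. This equals $\pm1$ for a simple transversal crossing. Assume that the centers are isolated and their crossing numbers are defined. In the closure of the set of triples $(v,K,T)$ with $v$ a nonconstant $T$-periodic solution, the connected component of a center is then either unbounded, or contains finitely many centers whose crossing numbers of each order sum to zero.

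\bibitem{Chow}
S.-N. Chow and J. Mallet-Paret, J. Differential Equations \textbf{29}, 66 (1978).

\bibitem{sweep}
J. Chen and H. A. Latchman, IEEE Trans. Autom. Control \textbf{40}, 1640 (1995).

\bibitem{Kato}
T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).

\end{thebibliography}
\end{document}
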